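\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ms}{\mathrm{ms}}
\renewcommand{\models}{\vDash}

\begin{document}
\title{Tame failures of the unique branch hypothesis\\ without the core model induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Sargsyan and Trang: if the unique branch hypothesis fails for tame trees, then a L\'evy collapse of $V$ has an inner model of $AD^++\theta_0<\Theta$ containing all its reals, and so $V$ has a non-tame mouse. The model of determinacy is built without mice. The main point is that the embeddings of both branches fix Martin--Solovay trees.
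\end{abstract}

The \textit{Unique Branch Hypothesis} (UBH) says that no iteration tree on $V$ has two cofinal wellfounded branches. This paper gives a new proof of the lower bound that Sargsyan and Trang \cite{ST} obtained for tame failures of UBH. Tameness, recalled in Definition~\ref{tame}, puts the critical points of the tree above a strong cardinal that reflects strong cardinals.

\begin{theorem}[Main Theorem]
Assume that there is a proper class of strong cardinals and that some tame iteration tree on $V$ has two cofinal wellfounded branches. Then there is $\lambda$ such that for every generic $G\subseteq\Coll(\omega,{<}\lambda)$, the extension $V[G]$ has a transitive inner model of $AD^++\theta_0<\Theta$ containing all its reals and ordinals. Consequently $V$ has a non-tame mouse.
\end{theorem}

UBH goes back to Martin and Steel \cite{IT}. They showed that if $\T$ has two such branches $b$ and $c$, then $\delta(\T)$ is Woodin with respect to the functions common to the branch models $M_b$ and $M_c$. Counterexamples to UBH were constructed from large cardinals by Woodin \cite{SEM} and by Neeman and Steel \cite{NS}. In the other direction, Steel \cite{CMW} applied the Martin--Steel theorem to core models and obtained an inner model with infinitely many Woodin cardinals. Sargsyan and Trang made his argument the successor step of a core model induction. Their proof depends on hybrid mice and their core models, the analysis of scales in hybrid mice over $\bR$, the analysis of HOD, and the construction of a strategy with branch condensation. They later extended the method to $AD_\bR+{}$``$\Theta$ is regular'' \cite{ST2}, a conclusion we do not reach here.

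We use none of this machinery. Martin--Solovay trees, together with suitable measures on them, lie in both $M_b$ and $M_c$, and hence in an inner model where $\delta(\T)$ is Woodin. The classical theorems about a single Woodin cardinal then give determinacy and scales for the Suslin, co-Suslin sets of the symmetric collapse at $\lambda$ (Section~4). The strong cardinals below $\lambda$ let us pass from each such set $A$ to all of $L(A,\bR)$, and also give $\theta_0<\Theta$ (Sections~2 and~3). Mice occur only in the last sentence of the Main Theorem, which follows, as in \cite{ST}, from a theorem of Woodin. No large cardinals above the tree are used.

Several steps adapt known arguments. Lemma~\ref{woodin} is Woodin's (see \cite{DMT}). Lemma~\ref{suslin} is the closed game argument of Moschovakis \cite{Mos} and Martin and Steel \cite{Extent}. Lemma~\ref{transfer} uses the game of Kechris and Woodin \cite{KW} and Martin's notion of countable approximation, as developed by Wilson \cite{Wil}. Lemma~\ref{hulls} replaces the gap analysis of Steel \cite{Scales}, on which it is modelled. Lemma~\ref{commute} is a form of Kunen's lemma on commuting ultrapowers; its consequence for Martin--Solovay trees is familiar from the stationary tower \cite{Tower,DMT}. What appears to be new is its use on two branches, in Lemmas~\ref{fixed}--\ref{local}. Koschat, M\"uller and Sargsyan \cite{KMS} have recently given a different mouse-free argument in the spirit of the core model induction, from supercompact cardinals.

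\section{Preliminaries}

We write $\bR$ for $\omega^\omega$ and identify finite tuples of reals and integers with reals. This section lists the background results that we quote, apart from Theorem~\ref{zipper}.

\subsection{Trees and measures}

Trees, other than iteration trees, are on $\omega\times\Ord$. We put $T_s=\{u:(s,u)\in T\}$ and $T_x=\bigcup_nT_{x\rest n}$. Membership in the projection $p[T]$ is absolute, and so is disjointness of projections. A pair of trees is \textit{$\gamma$-absolutely complementing} if the two projections are complements in every extension by a poset of size ${<}\gamma$. These projections are then \textit{$\gamma$-universally Baire}. For inaccessible $\gamma$, this property of a set of reals depends only on $V_{\gamma+1}$. If it holds for unboundedly many $\gamma$ below a limit cardinal $\lambda$, then it holds for $\lambda$. The \textit{code} of a scale $\la\varphi_n\ra$ on $A$ is $\{(n,x,y):x,y\in A\wedge\varphi_n(x)\le\varphi_n(y)\}$.

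A \textit{measure} $\mu$ is a countably complete ultrafilter on some $\theta^n$, and $\dim\mu=n$. We say that $\nu$ \textit{extends} $\mu$ if $\dim\nu>\dim\mu$ and $\nu$ projects to $\mu$. In that case $i_{\mu\nu}:\Ult(V,\mu)\to\Ult(V,\nu)$ is the natural map. A \textit{tower} is a sequence $\la\nu_n\ra$ with $\dim\nu_n=n$ in which each measure extends the preceding ones. It is \textit{wellfounded} if the direct limit of its ultrapowers is, and it \textit{concentrates on $T_x$} if $T_{x\rest n}\in\nu_n$ for all $n$. The tree $T$ is \textit{$\gamma$-weakly homogeneous} if some countable set of $\gamma$-complete measures contains, for every $x\in p[T]$, a wellfounded tower concentrating on $T_x$. By L\'evy--Solovay, after forcing of size ${<}\gamma$ a $\gamma$-complete measure generates a $\gamma$-complete measure, and every ordinal-valued function agrees almost everywhere with one from the ground model.

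Let $\vec\mu=\la\mu_k:k<\omega\ra$ be a list of measures, always arranged so that $\dim\mu_k\le k$. The \textit{Martin--Solovay tree} $\ms(T,\vec\mu,\theta)$ consists of the pairs $(s,\la\alpha_k:k<|s|\ra)$ with all $\alpha_k<\theta$ such that
\[
\alpha_l<i_{\mu_k\mu_l}(\alpha_k)\quad\text{whenever $k,l<|s|$, $\mu_l$ extends $\mu_k$, and $T_{s\rest\dim\mu_l}\in\mu_l$.}
\]
If a wellfounded tower from $\vec\mu$ concentrates on $T_x$, then clearly $x\notin p[\ms(T,\vec\mu,\theta)]$.

\begin{theorem}\label{onewoodin}
Let $\delta$ be a Woodin cardinal.
\begin{enumerate}
\item (Woodin) If $(T,T')$ is $\delta^+$-absolutely complementing, then $T$ is $\gamma$-weakly homogeneous for every $\gamma<\delta$.
\item (Martin--Steel) If $T$ is $\delta^+$-weakly homogeneous, then $\bR\setminus p[T]$ is determined.
\item (Steel) If $T$ is $\delta^+$-weakly homogeneous, then $\bR\setminus p[T]$ has a scale whose code is $\delta$-universally Baire.
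\end{enumerate}
\end{theorem}

See \cite{PD} for clause 2, and \cite{DMT} or \cite[\S3.3]{Tower} for clauses 1 and 3. Steel's theorem is usually stated at a limit of Woodin cardinals, and clause 3 is the step that proves it. The embeddings of the stationary tower $\mathbb{Q}_{<\delta}$ fix a suitable Martin--Solovay tree for $\bR\setminus p[T]$, so the tree production lemma applies to the formula comparing its leftmost branches.

\subsection{The levels of $L(A,\bR)$}

Given $A\subseteq\bR$, let $J_\alpha$, for $\alpha\ge1$, be the Jensen hierarchy of $L(A,\bR)$ over $V_{\omega+1}$. Its language has a predicate for $A$ and a constant for $V_{\omega+1}$. The sets of reals in $J_1$ are projective in $A$, and those in $J_{\alpha+1}$ are definable over $J_\alpha$ with parameters. We need the following elementary facts from \cite[\S1]{Scales}, whose proofs are unaffected by the predicate. Finite sequences of ordinals carry their usual wellorder.
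\begin{enumerate}
\item[(J1)] The sequence $\la J_\beta:\beta<\alpha\ra$ and a surjection $f:(\Ord\cap J_\alpha)^{<\omega}\times\bR\to J_\alpha$ are uniformly $\Sigma_1$ over $J_\alpha$. If $\alpha$ is a successor, then $J_\alpha$ is the union of an $\omega$-chain of its transitive elements.
\item[(J2)] A model of the theory of $J_\alpha$ with wellfounded ordinals, whose reals are $\bR$ and whose predicate is $A$, is isomorphic to some $J_\beta$. So is any $H\prec_{\Sigma_1}J_\alpha$ with $\bR\subseteq H$.
\item[(J3)] There is a partial function $h$, $\Sigma_1$ over $J_\alpha$, such that $\bR\cup q\subseteq h[q^{<\omega}\times\bR]\prec_{\Sigma_1}J_\alpha$ for every $q\subseteq\Ord\cap J_\alpha$.
\end{enumerate}

\subsection{Facts about $AD^+$}

Under $AD$, the inequality $\theta_0<\Theta$ holds just in case some set of reals is not ordinal definable from a real.

\begin{theorem}[Woodin]\label{adplus}\
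\begin{enumerate}
\item If $M\subseteq N$ are inner models of $ZF+DC+AD$ containing $\bR$, and every set of reals in $M$ is Suslin in $N$, then $M\models AD^+$.
\item If $L(A,\bR)\models AD^+$, then in $L(A,\bR)$ the relation $\{(x,y)\in\bR^2:y\in OD_x\}$ is the projection of an ordinal definable tree.
\item $AD^++\theta_0<\Theta$ implies that there is a countable, $\omega_1$-iterable, non-tame premouse.
\end{enumerate}
\end{theorem}

For clauses 1 and 2 see \cite{Ext}. Clause 2 is an instance of the scale property for $\Sigma^2_1$, for which see also \cite[Theorem 2]{StTr}. For clause 3, which is used only for the last sentence of the Main Theorem, see \cite[Theorem 1.9]{Sar}.

\section{Trees at a limit of strong cardinals}

In this section and the next, $\lambda$ is an inaccessible limit of strong cardinals and $G\subseteq\Coll(\omega,{<}\lambda)$ is generic. For $\beta<\lambda$ let $G_\beta=G\cap\Coll(\omega,{<}\beta)$. We compute $\bR$ and all projections in $V[G]$. Every countable sequence of ordinals lies in some $V[G_\beta]$. By homogeneity, so does every tree that is definable from the predicate $V$ and parameters in some $V[G_\beta]$.

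\begin{definition}
$\Delta$ is the collection of all $A\subseteq\bR$ for which there are $\beta<\lambda$ and trees $T,T'\in V[G_\beta]$ with $A=p[T]$ and $\bR\setminus A=p[T']$.
\end{definition}

This is the pointclass $\mathrm{Hom}^*$ of the derived model theorem, but we do not assume that there are any Woodin cardinals.

Fix $\beta<\lambda$ and let $W=V[G_\beta]$. Working in $W$, choose a strong cardinal $\kappa\in(\beta,\lambda)$ and an extender ultrapower $j:W\to M$ with critical point $\kappa$ such that $j(\kappa)\ge\lambda$, $V_\lambda\subseteq M$, and every element of $M$ has the form $j(h)(a)$ with $\mathrm{dom}(h)=V_\kappa$ and $a\in V_\lambda$. Let $\eta$ be the least inaccessible above $\kappa$, and let $W'=V[G_\eta]$. In $W'$ there is a list $\la\mu_k:k<\omega\ra$ of all the $\kappa$-complete measures of $W$ on the sets $\kappa^n$.

Given a tree $T\in W$, a Skolem hull yields a tree $\bar T\in W$ on $\omega\times\kappa$ with the same projection as $T$ in all extensions of $W$ by posets of size ${<}\kappa$. Computing the ultrapowers in $M$, put
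\[
S_T=\ms\big(j(\bar T),\la j(\mu_k):k<\omega\ra,j(\eta)\big)\in W'.
\]

\begin{lemma}[Woodin]\label{woodin}
For every tree $T\in W$ we have $p[T]\subseteq p[j(T)]=\bR\setminus p[S_T]$, and so $p[j(T)]\in\Delta$. If $\bR\setminus p[T]=p[T']$ for some $T'\in W$, then $p[j(T)]=p[T]$.
\end{lemma}

\begin{proof}
Applying $j$ along a branch shows that $p[T]\subseteq p[j(T)]$. The last sentence follows, because $j(T)$ and $j(T')$ have disjoint projections. Every real is generic over $M$ for a poset of size ${<}\lambda$, so $p[j(T)]=p[j(\bar T)]$.

Suppose $x\notin p[j(\bar T)]$. The rank function of $j(\bar T)_x$, extended by $0$, lies in a small extension of $M$. It therefore agrees $j(\mu_k)$-almost everywhere with some $r_k\in M$. The ordinals $[r_k]_{j(\mu_k)}<j(\eta)$ witness that $x\in p[S_T]$.

Suppose instead that $(x,g)$ is a branch of $j(\bar T)$. The measures $\nu_n=\{X\subseteq\kappa^n:X\in W\wedge g\rest n\in j(X)\}$ are on our list, and $\la j(\nu_n)\ra$ is a tower concentrating on $j(\bar T)_x$. It is wellfounded, since the maps $[F]_{j(\nu_n)}\mapsto j(j)(F)(j(g\rest n))$ embed its direct limit into $j(M)$. So $x\notin p[S_T]$.
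\end{proof}

\begin{corollary}
$\Delta$ contains the Borel sets and is closed under complements, continuous preimages, countable unions and real quantification.
\end{corollary}

\begin{proof}
A countable sequence of witnessing trees lies in a single $V[G_\beta]$, so only real quantification needs an argument. Let $T,T'\in W$ witness that $A\subseteq\bR^2$ is in $\Delta$. Let $U$ be $T$ with its second real coordinate absorbed into the ordinal coordinate. Since $p[j(T)]=A$, we have $\exists^\bR A=p[j(U)]\in\Delta$.
\end{proof}

In general $p[j(T)]$ may be larger than $p[T]$. We need two properties that survive the enlargement. Regard a real $p$ as coding a countable set $\hat p\subseteq\bR\times2$.

\begin{definition}
A \emph{coherent system} is a prewellorder $\le$ of a set of reals such that $\hat p\cup\hat q$ is a function whenever $p\le q\le p$. It \emph{approximates} $B\subseteq\bR$ if for every countable $\sigma\subseteq\bR$ there is $p$ in its field such that $\hat p$ is the characteristic function of $B$ restricted to $\sigma$.
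\end{definition}

\begin{lemma}\label{enlarge}
Suppose $T\in V[G_\beta]$ is a tree with $p[T]\subseteq\bR^2$.
\begin{enumerate}
\item If $p[T]$ is a coherent system, then it is contained in a coherent system in $\Delta$.
\item If all sections $\{y:(x,y)\in p[T]\}$ are countable, then $p[T]$ is contained in a set in $\Delta$ with countable sections.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that $p[j(T)]$ works. By further forcing, extend the part of $G$ above $\beta$ to a generic $H$ for the collapse up to $j(\lambda)$. Then $\bR\subseteq M[H]$. By homogeneity and elementarity, the projection of $j(T)$ has the property in question in $M[H]$. Clause 1 follows, as the restriction of a coherent system to $\bR$ is a coherent system. For clause 2, the Mansfield--Solovay theorem in $M[H]$ puts the section at $x$ inside $L[j(T),x]$. For $x\in\bR$, this model has only countably many reals in $V[G]$.
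\end{proof}

\section{An induction through $L(A,\bR)$}

We now reduce the Main Theorem to a statement about $\Delta$.

\begin{theorem}\label{technical}
Suppose that every set in $\Delta$ is determined and has a scale whose code is in $\Delta$. Then $L(A,\bR)\models AD^+$ for every $A\in\Delta$, and $L(A,\bR)\models\theta_0<\Theta$ for some $A\in\Delta$.
\end{theorem}

The proof takes four lemmas, throughout which we work in $V[G]$ under this hypothesis. By the usual arguments \cite{DST}, every set in $\Delta$ has the Baire property, and every relation in $\Delta$ is uniformized by a function in $\Delta$.

Call $A$ \textit{self-scaled} if $A$ and $\bR\setminus A$ have scales each of whose norm relations is projective in $A$. Every set in $\Delta$ is a continuous preimage of a self-scaled $A\in\Delta$. Indeed, put the set into a family $\{A_n:n<\omega\}\subseteq\Delta$ that is closed under complements and contains the norm relations of a scale on each member, and let $A=\{n^\frown x:x\in A_n\}$. Fix a self-scaled $A\in\Delta$ and two such scales. The scales are definable from $A$ and a single real.

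\begin{lemma}\label{suslin}
Suppose that for all $\beta<\alpha$, every set of reals definable over $J_\beta$ with parameters is determined. For any formula $\vartheta$, the set $U=\{x:\exists\beta<\alpha\ J_\beta\models\vartheta[x]\}$ is the projection of a tree that is ordinal definable from $A$ and a real.
\end{lemma}

\begin{proof}
Fix $\beta<\alpha$ for the moment. For each $k$, list as $\la\psi^k_n:n<\omega\ra$, uniformly in $\beta$, the following functions of $u\in\bR^{k+1}$:
\begin{enumerate}
\item[(a)] each digit of each coordinate of $u$;
\item[(b)] each norm of the two scales at each coordinate of $u$, with value $0$ where undefined;
\item[(c)] for each formula $\varphi$, the value $0$ if $J_\beta\models\varphi[u]$, and $1$ otherwise;
\item[(d)] for each formula $\varphi$, the least ordinal $\xi$ with $J_\beta\models\varphi[u,\xi]$, or $0$ if there is none.
\end{enumerate}
For even $k$, let $\psi^{k+1}_0$ be the function in (c) for a formula $\chi_k$. Choose these so that every formula $\chi(v_0,\dots,v_m,v)$ occurs as $\chi_k$, with $v_{k+1}$ for $v$, for some even $k\ge m$. Let $\la s_n\ra$ enumerate $\omega^{<\omega}$.

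We define norms $\Phi^k_n$ and $\Psi^k_n$ on $\bR^{k+1}$ by recursion on $n$, for all $k$ at once. Their prewellorders will be definable over $J_\beta$. Let $\Phi^k_0=\psi^k_0$, and let $\Phi^k_{n+1}(u)$ be the lexicographic rank of $(\Phi^k_n(u),\psi^k_{n+1}(u),\Psi^k_n(u))$. For even $k$, let $\Psi^k_n(u)=\min_y\Phi^{k+1}_n(u,y)$.

For odd $k$, consider the game $\mathcal{G}_n(u,v)$ in which I and II alternately play the remaining digits of reals $y\supseteq s_n$ and $z\supseteq s_n$ respectively, and II wins if $\Phi^{k+1}_n(u,y)\le\Phi^{k+1}_n(v,z)$. Put $u\preceq v$ if II has a winning strategy. Copying and composing strategies shows that $\preceq$ is reflexive and transitive. If $u_i\not\preceq u_{i+1}$ for all $i$, then by determinacy I wins each $\mathcal{G}_n(u_i,u_{i+1})$. Playing these strategies against each other gives reals $y_i$ with $\Phi^{k+1}_n(u_i,y_i)$ strictly decreasing, which is impossible. So $\preceq$ is total and wellfounded, and we let $\Psi^k_n$ be its rank function.

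Call a sequence $\la u_i\ra$ in $\bR^{k+1}$ \textit{stable} if $\Phi^k_n(u_i)$ is eventually constant for each $n$. Then each $\psi^k_n(u_i)$ and $\Psi^k_n(u_i)$ is eventually constant too.

\medskip
\noindent\textit{Claim.} Let $\la u_i\ra$ be stable. After passing to a subsequence, there are reals $y_i$ such that $\la(u_i,y_i)\ra$ is stable. For even $k$, we can have $J_\beta\models\chi_k[u_i,y_i]$ whenever some real satisfies $\chi_k[u_i,\cdot\,]$. For odd $k$, we can have the $y_i$ converge to any prescribed real $y$.
\medskip

For even $k$, let $y_i$ minimize $\Phi^{k+1}_i(u_i,\cdot\,)$. It then minimizes $\Phi^{k+1}_n(u_i,\cdot\,)$ for all $n\le i$, so $\Phi^{k+1}_n(u_i,y_i)=\Psi^k_n(u_i)$ for $i\ge n$. This gives stability, and the case $n=0$ gives the statement about $\chi_k$.

For odd $k$, let $s_{n_i}=y\rest i$. Thin the sequence so that $\Psi^k_{n_i}(u_{i+1})=\Psi^k_{n_i}(u_i)$, and let $\tau_i$ be a winning strategy for II in $\mathcal{G}_{n_i}(u_{i+1},u_i)$. There are reals $y_i\supseteq y\rest i$ such that $y_i$ is the response of $\tau_i$ to $y_{i+1}$: for $m>i$, compute $y_i\rest m$ backwards from $y_m\rest m=y\rest m$. Since $n_i\to\infty$, each sequence $\la\Phi^{k+1}_n(u_i,y_i):i<\omega\ra$ is eventually nonincreasing. This proves the claim.

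Now let $\beta$ vary. Let $T$ be the tree of initial segments of the pairs $(x,\la\beta,\Phi^0_0(x),\Phi^0_1(x),\dots\ra)$, where $\beta<\alpha$, $J_\beta\models\vartheta[x]$, and the norms are those for $\beta$. Clearly $U\subseteq p[T]$.

Let $x\in p[T]$. Then there are $\beta<\alpha$ and a stable sequence $x_i\to x$ with $J_\beta\models\vartheta[x_i]$. In an extension where $\bR$ is countable, apply the claim $\omega$ times, starting from $\la x_i\ra$ and prescribing every member of $\bR$ at some odd step. Each single step takes place in $V[G]$. We obtain stable sequences $\la u^k_i:i<\omega\ra$ with limits $(z_0,\dots,z_k)$, where $z_0=x$ and $\{z_k:k<\omega\}=\bR$.

Let $\Sigma$ be the set of sentences $\varphi(c_0,\dots,c_k)$, in new constants, such that $J_\beta\models\varphi[u^k_i]$ for all large $i$. By (c), it is a complete consistent extension of the theory of $J_\beta$. By the even steps, every existential statement about reals in $\Sigma$ is witnessed by a constant. Hence, by (J1), the definable elements of a model of $\Sigma$ form an elementary submodel $K$, whose reals are the $c_k$. The eventual values in (d) embed the ordinals of $K$ into those of $J_\beta$. By (a), $c_k$ denotes $z_k$. By (b) and the limit property of scales, the predicate of $K$ is $A$. So (J2) gives $K\cong J_{\beta'}$ for some $\beta'\le\beta$. As $K\models\vartheta[x]$, we have $x\in U$.
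\end{proof}

\begin{lemma}\label{transfer}
If $B$ is approximated by a coherent system in $\Delta$, then $B\in\Delta$.
\end{lemma}

\begin{proof}
For each rank $\xi$ of the system, let $B_\xi$ be the set of $x$ such that $\hat p(x)=1$ for some $p$ of rank $\xi$. By coherence, on each countable set $B$ agrees with some $B_\xi$. The relation $x\in B_\xi$ is in $\Delta$ when ranks are coded by members of the field.

Let each real $w$ code a strategy $\tau_w$ for player I, viewed as a function of II's play. Let $C_w$ be the collection of the sets $\{n:\tau_w(n^\frown w)\notin B_\xi\}$, as $\xi$ varies. It has a wellorder in $\Delta$, so $C_w\ne\mathcal{P}(\omega)$ by the Baire property. By uniformization there is $F\in\Delta$ with $F(w)\in\mathcal{P}(\omega)\setminus C_w$ for all $w$. Put $D=\{n^\frown w:n\in F(w)\}\in\Delta$.

In the game $\mathcal{G}(X)$, I plays $x$, II plays $y$, and II wins if $x\in X\leftrightarrow y\in D$. If $\tau_w$ were winning for I in $\mathcal{G}(B)$, we would have $F(w)=\{n:\tau_w(n^\frown w)\notin B\}\in C_w$. If II has a winning strategy, then $B$ is a continuous preimage of $D$. So it suffices to show that $\mathcal{G}(B)$ is determined.

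Suppose it is not. Call a countable Turing ideal \textit{$\xi$-bad} if no strategy in it, for either player, wins $\mathcal{G}(B_\xi)$ against all plays in it. Every real $t$ lies in a countable Turing ideal that contains, for each of its strategies, a play defeating that strategy in $\mathcal{G}(B)$. This ideal is $\xi$-bad whenever $B_\xi$ agrees with $B$ on it. Let $\xi(t)$ be the least $\xi$ such that $t$ lies in a $\xi$-bad ideal.

Consider the game in which I plays reals $x,a$, II plays reals $y,b$, and the winner is the winner of the run $(x,y)$ of $\mathcal{G}(B_{\xi(t)})$, where $t=x\oplus a\oplus y\oplus b$. Its payoff is in $\Delta$, so one player has a winning strategy $\tau$. Let $I$ be a $\xi(\tau)$-bad ideal containing $\tau$. Suppose the opponent plays any member of $I$ as his first real and $\tau$ as his second. Then $t\in I$ and $\tau\le_Tt$, so $\xi(t)=\xi(\tau)$. Thus $\tau$ computes a strategy that wins $\mathcal{G}(B_{\xi(\tau)})$ against all plays in $I$, a contradiction.
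\end{proof}

\begin{lemma}\label{approx}
Suppose that for all $\beta<\alpha$, every set of reals definable over $J_\beta$ with parameters is in $\Delta$. Let $B\subseteq\bR$ and let $\psi$ be a formula. Suppose that for every countable $\sigma\subseteq\bR$ there are $\beta<\alpha$ and $s\in(\Ord\cap J_\beta)^{<\omega}$ with $B\cap\sigma=\{x\in\sigma:J_\beta\models\psi[x,s]\}$. Then $B\in\Delta$.
\end{lemma}

\begin{proof}
For $\beta<\alpha$, say that $(\beta,s)$ \textit{fits} $p$ if $\hat p$ is contained in the characteristic function of $\{x:J_\beta\models\psi[x,s]\}$. Prewellorder the reals that some pair fits by comparing the lexicographically least such pairs. This is a coherent system $\le$ approximating $B$. By (J1), a single formula expresses over $J_\beta$ that $p\le q$ and that the least pair fitting $q$ begins with $\beta$. So by Lemma~\ref{suslin}, $\le$ is the projection of a tree that is ordinal definable from $A$ and a real, and this tree lies in some $V[G_\gamma]$. Lemma~\ref{enlarge} extends $\le$ to a coherent system in $\Delta$, which still approximates $B$. Apply Lemma~\ref{transfer}.
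\end{proof}

\begin{lemma}\label{hulls}
Every set of reals in $L(A,\bR)$ is in $\Delta$.
\end{lemma}

\begin{proof}
Otherwise let $\alpha$ be least such that some set of reals definable over $J=J_\alpha$ with parameters is not in $\Delta$. All sets of reals in $J$ are in $\Delta$, and Lemma~\ref{approx} applies to $\alpha$.

Call $H$ \textit{coded} if $\bR\subseteq H\prec_{\Sigma_1}J$ and there is a partial surjection $e:\bR\to H$ for which the relations $e(x)=e(y)$ and $e(x)\in e(y)$ are in $\Delta$. A set of reals definable over a coded $H$ is projective in $A$ and these relations, and so is in $\Delta$. By (J2) and the choice of $\alpha$, a coded $H$ is therefore isomorphic to some $J_\beta$ with $\beta<\alpha$. We prove the following for all $n\ge1$.
\begin{center}
$(*)_n$\quad Every countable $q\subseteq\Ord\cap J$ is contained in a coded $H\prec_{\Sigma_n}J$.
\end{center}
By (J1), every set of reals definable over $J$ is then definable over a coded $H$, a contradiction.

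For $(*)_1$, let $B\subseteq\bR$ be $\Sigma_1$ over $J$ in ordinal parameters. If $\alpha$ is a successor or has cofinality $\omega$, then $B$ is a countable union of sets in $J$. Otherwise, on any countable set of reals, the definition of $B$ gives the same answers in some $J_\beta$ with $\beta<\alpha$, and Lemma~\ref{approx} applies. In both cases $B\in\Delta$. Since $\Delta$ is closed under countable unions, the hull in (J3) is coded.

Assume $(*)_n$. For each $\Pi_n$ formula $\varphi(v,\vec u)$, define a partial function on $J$ by $g_\varphi(\vec u,y)=f(r,y)$, where the \textit{index} $r$ is least such that $J\models\varphi[f(r,y),\vec u]$. By the Tarski--Vaught test, the closure $H^+$ of $\bR\cup q$ under these functions is $\Sigma_{n+1}$-elementary in $J$. Its elements are the values $t(\vec x,s)$ of terms built from the $g_\varphi$, with $\vec x$ a tuple of reals and $s\in q^{<\omega}$. There are countably many pairs $(t,s)$. So to see that $H^+$ is coded, it is enough to show that each set
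\[
B=\{\vec x:t(\vec x,s)\text{ and }t'(\vec x,s)\text{ are defined and }t(\vec x,s)\in t'(\vec x,s)\}
\]
is in $\Delta$, and likewise with $=$ for $\in$.

Let $\psi(\vec x,s)$ be this definition of $B$, written out, and let $\sigma$ be countable. Only countably many indices occur in evaluating $t$ and $t'$ on $\sigma$. By $(*)_n$, some coded $H\prec_{\Sigma_n}J$ contains these indices and $s$. The statements $\varphi[f(r,y),\vec u]$ are absolute between $H$ and $J$. So a least index that lies in $H$ is least in $H$, and if $J$ has no index then neither does $H$. Hence $H$ evaluates the two terms on $\sigma$ as $J$ does. Collapsing $H$, we see that $\psi$ defines $B$ on $\sigma$ over some $J_\beta$ with $\beta<\alpha$, from ordinal parameters. By Lemma~\ref{approx}, $B\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}]
Since every set in $\Delta$ reduces to a self-scaled one, Lemma~\ref{hulls} holds for all $A\in\Delta$. So $L(A,\bR)\models AD+DC$. If $\Delta\subseteq L(A,\bR)$, then all sets of reals of $L(A,\bR)$ are Suslin there. Otherwise, by Wadge's lemma, they are all continuous preimages of one $B\in\Delta$. They are then Suslin in $L(Y,\bR)$, where $Y\in\Delta$ codes a scale on $B$. In both cases $L(A,\bR)\models AD^+$ by Theorem~\ref{adplus}(1).

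Let $O$ be the set of $(x,y)$ such that $L(A,\bR)\models y\in OD_x$ for some $A\in\Delta$. The pointclass $\Delta$ is definable from the predicate $V$, since in its definition one may use the models $V[z]$, $z\in\bR$, instead of the $V[G_\beta]$. Each $L(A,\bR)$ is determined by the Wadge rank of $A$ in $\Delta$. So by homogeneity, the section of $O$ at $x$ is contained in $V[x]$ and is countable. For the same reason, the least trees given by Theorem~\ref{adplus}(2) in these models form a set in $V$. Their disjoint union is a tree in $V$ projecting to $O$.

By Lemma~\ref{enlarge}, $O$ is contained in a set in $\Delta$ with countable sections. Uniformizing the complement of that set gives $F:\bR\to\bR$ in $\Delta$ with $(x,F(x))\notin O$ for all $x$. If $F$ were ordinal definable in $L(F,\bR)$ from a real $x$, then $F(x)$ would be as well, and so $(x,F(x))\in O$. Hence $L(F,\bR)\models\theta_0<\Theta$.
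\end{proof}

\section{On tame failures of UBH}

It remains to obtain the hypothesis of Theorem~\ref{technical} from a tame tree with two branches.

\begin{definition}[Tame iteration tree, \cite{ST}]\label{tame}
A normal iteration tree on $V$ is \emph{tame} if, whenever one of its extenders $E_\beta$ is applied to a model $M_\alpha$, that model has two strong cardinals below the critical point of $E_\beta$, the smaller of which reflects the strong cardinals.\footnote{The definition is printed in \cite{ST} with $\alpha<\beta$. We include $\alpha=\beta$, as do the informal description and the proof given there.}
\end{definition}

A \textit{fork} is a normal iteration tree $\T$ on $V$ together with two distinct cofinal wellfounded branches $b$ and $c$. We write $\pi_b:V\to M_b$ and $\pi_c:V\to M_c$ for the branch embeddings. The fork is \textit{above} $\gamma$ if all its critical points exceed $\gamma$. It is \textit{between $\gamma$ and $\rho$} if, in addition, $\rho$ is inaccessible and its sequence of extenders is in $V_\rho$.

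By L\'evy--Solovay, a fork above $\gamma$ remains a fork after forcing of size at most $\gamma$, and the new embeddings extend the old ones. Being a fork is also local: it is decided in any $V_\theta$ such that $\theta=|V_\theta|$ has cofinality greater than the rank of the sequence of extenders. This is because a descending sequence of ordinals in one of the models is represented by functions on a set in $V_\theta$, and the union of their ranges can be collapsed.

\begin{lemma}[Key Lemma]\label{key}
Let $\lambda$ be an inaccessible limit of strong cardinals. Suppose that for every $\gamma<\lambda$ there is a fork between $\gamma$ and some $\rho<\lambda$. Then every set in $\Delta$ is determined and has a scale whose code is in $\Delta$.
\end{lemma}

\begin{proof}[Proof of the Main Theorem from the Key Lemma]
A strong cardinal that reflects the strong cardinals is a limit of them. So by tameness there is a least strong limit of strong cardinals; call it $\lambda$. The given fork is above $\lambda$, by induction along the tree: if the extenders before $E_\beta$ have critical points above $\lambda$, then $\lambda$ is still the least such cardinal in the model to which $E_\beta$ is applied. For $\gamma<\lambda$, the existence of a fork above $\gamma$ is a $\Sigma_2$ statement by locality. It reflects to $V_\lambda$, since $\lambda$ is strong. The Key Lemma and Theorem~\ref{technical} now give $F\in\Delta$ with $L(F,\bR)\models AD^++\theta_0<\Theta$ in $V[G]$.

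By Theorem~\ref{adplus}(3), $L(F,\bR)$ contains the minimal non-tame mouse, which is sound and projects to $\omega$, together with an $\omega_1$-strategy for it. Any two such pairs coded in $\Delta$ lie in one model $L(A,\bR)$ of $AD$, and comparison in that model shows that they are equal. By homogeneity, the mouse and the restriction of its strategy to $V_\lambda$ are in $V$. So it is $\lambda$-iterable in $V$.
\end{proof}

The rest of the paper proves the Key Lemma. The fact that the two branches are distinct enters only through the following theorem.

\begin{theorem}[Martin--Steel {\cite[Theorem 2.2]{IT}}]\label{zipper}
Let $(\T,b,c)$ be a fork and let $\delta=\delta(\T)$. Then $V_\delta^{M_b}=V_\delta^{M_c}$. For every $h:\delta\to\delta$ in $M_b\cap M_c$ there is an extender $E\in V_\delta^{M_b}$ whose critical point $\kappa$ is closed under $h$ and such that $M_b\models V_{i_E(h)(\kappa)}\subseteq\Ult(V,E)$.
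\end{theorem}

For a fork between $\gamma$ and $\rho$ we have $\gamma<\delta<\rho$ and $V_{\gamma+1}^{M_b}=V_{\gamma+1}$.

For inaccessible $\rho$, call a definable elementary embedding $\pi:V\to P$, with $P$ transitive, \textit{$\rho$-small} if $\pi(\rho)=\rho$ and every element of $P$ has the form $\pi(f)(a)$ with $\mathrm{dom}(f)=V_\rho$ and $a\in V_\rho^P$. Such an embedding fixes every strong limit cardinal of cofinality greater than $\rho$. The branch embeddings of a fork between $\gamma$ and $\rho$ are $\rho$-small, by induction along the branches.

\begin{lemma}\label{commute}
Let $\pi:V\to P$ be $\rho$-small, and let $\mu$ and $\nu$ be $\rho^+$-complete measures.
\begin{enumerate}
\item If $\nu$ extends $\mu$ and $\pi(\theta)=\theta$, then $\pi$ fixes $i_{\mu\nu}\rest\theta$. Hence $\pi$ fixes $\ms(T,\vec\mu,\theta)$ whenever the measures in $\vec\mu$ are $\rho^+$-complete.
\item If the values of $F$ are ordinals fixed by $\pi$, then $\pi$ fixes $[F]_\mu$.
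\item If $\mu$ is a measure on $\theta^n$, where $\pi(\theta)=\theta$, and $\mu$-almost all tuples are fixed by $\pi$, then $\pi(\mu)=\mu\cap P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the underlying set of $\mu$. The completeness of a nonprincipal measure is a measurable cardinal, so $\mu$ is $(2^\rho)^+$-complete. Let $X=\pi(f)(a)\subseteq\pi(Z)$. The set $\{v\in V_\rho:u\in f(v)\}$ is the same for all $u$ in some $Y\in\mu$. So $\pi(Y)$ is contained in $X$ or disjoint from it, and therefore
\[
X\in\pi(\mu)\iff\{u\in Z:\pi(u)\in X\}\in\mu.
\]
This gives clause 3. It also shows that the map $[F]^P_{\pi(\mu)}\mapsto[F\circ\pi]_\mu$, for $F:\pi(Z)\to\Ord$ in $P$, is well defined and order preserving.

This map is onto the ordinals. Given $H:Z\to\Ord$, write $H(u)=\pi(f_u)(a_u)$ with $f_u:V_\rho\to\Ord$. Then $a_u$ has a constant value $a$ almost everywhere. The function $F(u')=\pi(\la f_u:u\in Z\ra)_{u'}(a)$ is in $P$, and $F\circ\pi=H$ almost everywhere. So the map is the identity:
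\[
[F]^P_{\pi(\mu)}=[F\circ\pi]_\mu.
\]
The same holds for $\nu$, and $\pi$ commutes with restriction of tuples. Hence $i^P_{\pi(\mu)\pi(\nu)}$ and $i_{\mu\nu}$ agree on the ordinals, which gives clause 1. For clause 2, $\pi([F]_\mu)=[\pi(F)\circ\pi]_\mu=[\pi\circ F]_\mu=[F]_\mu$.
\end{proof}

The trees $S_T$ of Section~2 are built from measures of $M$, which need not be measures of $W$. They are fixed all the same.

\begin{lemma}\label{fixed}
In the notation of Section~2, let $\pi$ be a branch embedding of a fork between $2^\eta$ and some $\rho<\lambda$, lifted to $W'$. Then $\pi(S_T)=S_T$ for every tree $T\in W$.
\end{lemma}

\begin{proof}
The tree $S_T$ is absolutely definable from the ordinal $j(\eta)$, the countable family of maps $e_{kl}=j(i_{\mu_k\mu_l}\rest\eta)$, and the set $\{(s,l):\bar T_s\in\mu_l\}\subseteq V_\omega$. So it suffices to show that $\pi$ fixes $j(\eta)$ and each $e_{kl}$. Work in $W$. These objects belong to the transitive set $Y=j(V_{\eta+1})$.

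The extender on $V_\rho$ derived from $\pi$ lies in $V_\lambda\subseteq M$. Let $\pi^M$ be the corresponding ultrapower embedding of $M$, and let $\sigma(\pi^M(F)(a))=\pi(F)(a)$ be the factor map. In $M$, the embedding $\pi^M$ is $\rho$-small, the measures $j(\mu_k)$ are $\rho^+$-complete, and $j(\eta)>\rho$ is inaccessible. By Lemma~\ref{commute} in $M$, $\pi^M$ fixes $j(\eta)$ and each $e_{kl}$. It remains to show that $\sigma$ maps $\pi^M(Y)$ onto $\pi(Y)$. For then $\sigma$ is the identity on this transitive set, and $\pi^M$ agrees with $\pi$ on $Y$.

An element of $\pi(Y)$ has the form $\pi(F)(a)$ with $F:V_\rho\to Y$. Write $F(v)=j(h_v)(a_v)$ with $h_v:V_\kappa\to V_{\eta+1}$ and $a_v\in V_\lambda$. There are only $2^\eta$ possibilities for $h_v$, and the critical point of $\pi$ is larger. So $h_v$ has a constant value $h$ on a set $D$ with $a\in\pi(D)$. Since $\la a_v:v\in D\ra\in V_\lambda\subseteq M$, we have $F\rest D\in M$. Thus $\pi(F)(a)$ is in the range of $\sigma$.
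\end{proof}

The next two lemmas are theorems of $ZFC$, and we will apply them in models other than $V$.

\begin{lemma}\label{model}
Let $(\T,b,c)$ be a fork between $\gamma$ and $\rho$, and let $\delta=\delta(\T)$. Suppose that $\pi_b$ and $\pi_c$ fix the ordinal $\theta$ and the finite sequence of trees $\vec S$. Let $\vec\nu$ be a countable, possibly empty, sequence of $\rho^+$-complete measures on the sets $\theta^n$, each concentrating on tuples fixed by both embeddings. Then in an extension $V[w]$ by a poset in $V_\rho$ there is an inner model $N$ of $ZFC$ such that
\begin{enumerate}
\item $V_\delta^N=V_\delta^{M_b}$, $\vec S\in N$, and $\delta$ is Woodin in $N$;
\item $\la\nu_k^+\cap N\ra_k\in N$, where $\nu_k^+$ is the measure generated by $\nu_k$ in $V[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=V_\delta^{M_b}$, and let $N_0=L(Q)[\vec S,\vec\nu]$, with $\vec\nu$ used as a predicate. By Lemma~\ref{commute}(3), $\la\nu_k\cap M_b\ra_k=\pi_b(\vec\nu)\in M_b$, and likewise for $c$. So $N_0\subseteq M_b\cap M_c$, and Theorem~\ref{zipper} applies to every $h:\delta\to\delta$ in $N_0$. In particular $\delta$ is regular in $N_0$, and every element of $Q$ has a wellorder of length less than $\delta$ in $Q$.

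We still need the Axiom of Choice. Let $w$ be $V$-generic for the poset of all transfinite sequences that belong to $Q$, ordered by end-extension, and let $N=N_0[w]$. Then $w$ enumerates $Q$, so $N\models ZFC$.

Work in $N_0$. Let $p$ force that $\dot f$ is a function from $\delta$ to $Q$. By regularity we can define an increasing $h:\delta\to\delta$, with $h(0)>\mathrm{rank}(p)$, as follows. Choose $h(\xi)$ so large that every extension of $p$ of rank at most $\max(\mathrm{rank}(p),\sup h[\xi])$ has an extension in $V_{h(\xi)}$ deciding $\dot f(\xi)$ to be an element of $V_{h(\xi)}$. Take $E$ and $\kappa$ for $h$ as in Theorem~\ref{zipper}. Using a wellorder of $V_\kappa$, build successive extensions $p_\xi\in V_{h(\xi)}$ of $p$, for $\xi<\kappa$, that decide $\dot f(\xi)$ in this way. Their union is a condition deciding $\dot f\rest\kappa$.

Since $h(0)$ can be arbitrarily large, the forcing adds no sequences from $Q$ of length less than $\delta$. So $V_\delta^N=Q$. If $\dot f$ is ordinal-valued, our condition forces $\dot f(\xi)<h(\xi)$ for all $\xi<\kappa$. It therefore forces that $E$ witnesses Woodinness for $\dot f$ as well. By density, $\delta$ is Woodin in $N$.

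Finally, a set $X\subseteq\theta^n$ in $N$ is the union over $p\in w$ of the sets $\{u:p\Vdash u\in\dot X\}\in N_0$. By completeness, $X\in\nu_k^+$ just in case one of these sets is in $\nu_k$. So $\nu_k^+\cap N$ is generated by $\nu_k\cap N_0$, which gives clause 2.
\end{proof}

\begin{lemma}\label{local}
Suppose there is a fork between $\gamma$ and $\rho$, where $\gamma$ is inaccessible. Let $T$ and $U$ be $\rho^+$-weakly homogeneous trees with complementary projections. Then $p[T]$ is determined and has a scale whose code is $\gamma$-universally Baire.
\end{lemma}

\begin{proof}
Let $\vec\mu$ witness the weak homogeneity of $T$, and put $n_k=\dim\mu_k$. The tree of triples $(s,v,u)$ with $(s,v)\in T$ and $(s,u)\in U$ is wellfounded. So it carries a function $r$, strictly decreasing along extensions, whose values are strong limit cardinals of cofinality greater than $\rho$. Extend $r$ by $0$ off the tree. For $(s,u)\in U$ put
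\[
e(s,u)=\big\la\,[v\mapsto r(s\rest n_k,v,u\rest n_k)]_{\mu_k}:k<|s|\,\big\ra.
\]
Let $\theta$ be a strong limit cardinal of cofinality greater than $\rho$ that lies above all these ordinals, and let $S=\ms(T,\vec\mu,\theta)$. By Lemma~\ref{commute}, both branch embeddings fix $S$ and every $e(s,u)$. The map $e$ commutes with restriction, and $(s,e(s,u))\in S$ because $r$ is decreasing. So $p[U]\subseteq p[S]$. Since $p[S]$ is disjoint from $p[T]$, we have $p[S]=p[U]$.

Fix a countable set of measures witnessing the weak homogeneity of $U$. For each $\nu$ in this set and each $s$ with $U_s\in\nu$, push $\nu$ forward along $u\mapsto e(s,u)$. Let $\vec\nu$ list the resulting measures. A wellfounded tower concentrating on $U_x$ is pushed to a tower concentrating on $S_x$, whose direct limit embeds into the original one. So $\vec\nu$ witnesses that $S$ is $\rho^+$-weakly homogeneous.

Apply Lemma~\ref{model} to $S$ and $\vec\nu$. The model $N$ has the same reals as $V$, so it contains the restrictions of all the towers just described. These towers remain wellfounded in $V[w]$, and hence in $N$. Thus $S$ is $\delta^+$-weakly homogeneous in $N$. By Theorem~\ref{onewoodin}(2) and (3), the conclusion holds in $N$ for the set $\bR\setminus p[S]=p[T]$. It holds in $V$ because $V_{\gamma+1}^N=V_{\gamma+1}$.
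\end{proof}

\begin{proof}[Proof of the Key Lemma]
Let $T,T'\in W=V[G_\beta]$ witness that $A\in\Delta$. In the notation of Section~2, put $S=S_{T'}$ and $S'=S_T$. By Lemma~\ref{woodin}, $p[S]=A$ and $p[S']=\bR\setminus A$ in $V[G]$. By the homogeneity and universality of the collapse, $(S,S')$ is $\lambda$-absolutely complementing in $W'$.

Work in $W'$, and let $A'=A\cap W'$. Let $\gamma\in(\eta,\lambda)$ be inaccessible. Choose a fork between $\gamma$ and some $\rho<\lambda$. Then choose a second fork in $V_\lambda$ above the next inaccessible after $\rho$. By Lemma~\ref{fixed}, we may apply Lemma~\ref{model} to the second fork and the trees $S,S'$, with no measures. This gives a model $N\subseteq W'[w]$ with a Woodin cardinal $\delta>\rho$.

In $N$ the pair $(S,S')$ is $\delta^+$-absolutely complementing. Indeed, below any condition of a poset of size at most $\delta$ we can take a generic over $W'[w]$, and the result is an extension of $W'$ of size less than $\lambda$. By Theorem~\ref{onewoodin}(1), both trees are $\rho^+$-weakly homogeneous in $N$. By locality, the first fork is a fork in $N$. So Lemma~\ref{local}, applied in $N$, shows that $A'$ is determined and has a scale with a $\gamma$-universally Baire code. The same is true in $W'$, which has the same $V_{\gamma+1}$ as $N$.

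A winning strategy for the game $A'$ remains winning for $A$ in $V[G]$, since it is absolute that no play by the strategy lies in the opponent's projection. Finally, $W'$ has fewer than $\lambda$ sets of reals. So one code $Y$ works for unboundedly many $\gamma$, and $Y$ is $\lambda$-universally Baire. Its trees define a set $Y^*\in\Delta$. A failure of $Y^*$ to code a scale on $A$ would be witnessed by a countable sequence of reals. The set of such witnesses is the projection of a tree built in $W'$ from $S$, $S'$ and the two trees for $Y$ (compare \cite[\S3]{LSW}). That tree is wellfounded in $W'$, and hence in $V[G]$. So $Y^*$ codes a scale on $A$.
\end{proof}

\end{document}
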